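\documentclass[twocolumn,prl,aps,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Verifiable measurement-only blind quantum computing with constant overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In measurement-only blind quantum computing a client computes by measuring single qubits that she receives from a server. Known methods for verifying the result multiply the number of these qubits by a factor that grows with the security level. We show that the cost of security can be made additive. A computation on an $n$-qubit graph state of bounded degree, with $D$ rounds of adaptive measurements at multiples of $\pi/4$, is verified with error $2^{-\lambda}$ using $O(n+D\lambda+\lambda^2)$ qubits. For a square cluster state this gives error $2^{-\sqrt n}$ at constant overhead. The guarantee is information-theoretic and covers the whole output distribution. The client needs no quantum memory and sends no message.
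\end{abstract}
\maketitle

\textit{Introduction.} -- Blind quantum computing (BQC) lets a client, Alice, use the quantum computer of a server, Bob, while keeping her computation secret~\cite{BFK}. In its measurement-only form~\cite{MF}, Bob sends an $n$-qubit resource state for measurement-based quantum computing (MBQC)~\cite{RB} and Alice measures it. Greganti \textit{et al.}~\cite{Greganti} demonstrated this scheme with four photons, using each copy of the resource either for a test or for a computation. The probability of undetected cheating then falls inversely with the number of copies, and it is reduced further by repeating the computation.

Three approaches to verification have been developed (see Ref.~\cite{vanDam} for a recent comparison). The first tests many copies and computes on one~\cite{HM,MK,ZH,LZH}. The best detection probability per copy is now known for all graph states~\cite{LWLZ}, but the error of this approach decreases only polynomially with the number of copies~\cite{Wiesner}. The second takes a majority vote over several computations, and reaches error $2^{-\lambda}$ with $O(n\lambda)$ qubits for decision problems~\cite{Leichtle}. The third combines traps with a fault-tolerant encoding~\cite{FK,Morimae}. It handles general outputs, with $n\,\mathrm{poly}(\lambda)$ qubits in its optimized forms~\cite{KDK,KW}. To our knowledge, every information-theoretic protocol for a client who prepares or measures single qubits has an overhead that diverges as the error goes to zero.

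Here we give a measurement-only protocol whose overhead stays constant while its error becomes exponentially small (Table~\ref{compare}). The result is theoretical, and we report no experiment.

The design follows constant-rate secure computation in classical cryptography, where packed secret sharing~\cite{FY} is combined with random checks on virtual parties~\cite{IPS}. We also draw on two-level quantum secret sharing~\cite{CGS}, on the batched transformation of shares~\cite{GPS}, and on the trap placement of Kashefi and Wallden~\cite{KW}. Asymptotically good codes with addressable transversal $T$ gates, which we need, were found recently~\cite{SanJose,LWC,Meiburg}. Our contribution is a way to verify a graph state encoded in such a code from a single resource of linear size, and to measure it so that Bob cannot bias the result by provoking aborts.\\

\begin{table}[b]
\centering
\begin{tabular}{lll}
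\hline
\textbf{Method} & \textbf{Qubits} & \textbf{Task}\\
\hline
No verification~\cite{MF} & $n$ & sampling\\
Tests on copies~\cite{HM,MK,ZH,LZH} & $n\,2^{O(\lambda)}$ & sampling\\
Majority vote~\cite{Leichtle} & $O(n\lambda)$ & decision\\
Traps and code~\cite{KDK,KW} & $n\,\mathrm{poly}(\lambda)$ & sampling\\
This work & $O(n+D\lambda+\lambda^2)$ & sampling\\
\hline
\end{tabular}
\caption{Quantum communication for error $2^{-\lambda}$, for computations with classical output on a graph of bounded degree. Sampling includes decision as a special case.}
\label{compare}
\end{table}

\textit{Theory.} -- A graph $G$ with $n$ vertices and $|E|$ edges is public, and so is a partition of its vertices into layers $1,\dots,D$. Alice's secret program assigns a basis to each qubit of the graph state $\ket G$, as a function of the outcomes in earlier layers. The basis is either $Z$ or
\[
\ket{o_a}=\frac{\ket0+(-1)^o\omega^a\ket1}{\sqrt2},\qquad \omega=e^{i\pi/4},
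\]
with outcome $o\in\{0,1\}$ and angle $a\in\Z_8$. These bases are universal on the brickwork state, with its columns as layers~\cite{BFK}. Let $P$ be the ideal distribution of the string of all $n$ outcomes.

A malicious Bob may send any state of the expected number of qubits, entangled with a memory that he keeps. His computing power is unlimited. For verification we trust Alice's measurements and random numbers. She outputs either a string of outcomes or the abort symbol $\perp$.

We will prove the following. \textit{For every such graph and every integer $\lambda\ge1$ there is a protocol in which Bob sends}
\begin{equation}
M=O(n+|E|+D\lambda+\lambda^2)
\label{cost}
\end{equation}
\textit{qubits, Alice measures each on arrival in one of the above bases, and both run in polynomial time. If Bob is honest, Alice never aborts and her output has distribution $P$. For any Bob, the final state $\rho$ of her output and his memory obeys}
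\begin{equation}
\tfrac12\big\|\rho-\rho_P\otimes\sigma_{\rm acc}-\ket{\!\perp}\bra{\perp\!}\otimes\sigma_{\rm rej}\big\|_1\le2^{-\lambda},
\label{security}
\end{equation}
\textit{where $\rho_P=\sum_oP(o)\ket o\bra o$, and $\sigma_{\rm acc},\sigma_{\rm rej}\ge0$ have total trace one and do not depend on the program.}

Since Alice sends nothing, blindness follows from no-signaling as in Ref.~\cite{MF}. Equation~(\ref{security}) says that Bob can essentially only choose between the correct result and an abort, as in simulation-based definitions of security~\cite{DFPR}. It also keeps the program private, up to the same error, if Alice later announces whether she aborted.

The protocol needs two ingredients, both established in the Supplementary Information (SI). The first is a code. Set $k=22\lambda$. There are a binary linear code $C\subset\F_2^N$ of length $N=O(k)$ and a linear map $x:C\to\F_2^k$ such that, for every set $J$ of at most $k$ positions:
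\begin{itemize}
\item[(i)] No nonzero word of $C$ is supported in $J$.
\item[(ii)] Every vector of $\F_2^k$ equals $x(c)$ for a word $c$ that vanishes on $J$.
\item[(iii)] For every $a\in\Z_8^k$ some $\theta\in\Z_8^N$ vanishes on $J$ and satisfies
\begin{equation}
\theta\cdot c\equiv a\cdot x(c)\pmod 8\quad\text{for all }c\in C.
\label{phase}
\end{equation}
\end{itemize}
In Eq.~(\ref{phase}) bits are read as the integers 0 and 1. We write $\Theta(a)$ for the set of all its solutions. A \textit{block} of $N$ qubits encodes $k$ logical qubits through
\[
\mathcal E\ket x\propto\sum_{c\in C:\,x(c)=x}\ket c .
\]

For $r=1,\dots,k$ fix a solution of Eq.~(\ref{phase}) with $a$ the $r$th unit vector, and let $\eta^r$ be its reduction modulo 2. Applying Eq.~(\ref{phase}) to $c$, $c'$ and $c\oplus c'$, and using $b\oplus b'=b+b'-2bb'$, we get
\begin{equation}
\sum_i\eta^r_i\,c_ic'_i\equiv x_r(c)\,x_r(c')\pmod 2 .
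\label{product}
\end{equation}
Thus controlled-$Z$ (CZ) gates between two blocks, placed at the positions with $\eta^r_i=1$, act as a CZ between their $r$th logical qubits. Controlled-NOT (CNOT) gates at all positions act as a CNOT on all $k$ logical pairs.

We also fix coordinates on $\F_2^N$,
\begin{equation}
y=L^Tx+K^Tu+B^Tz .
\label{coordinates}
\end{equation}
The $r$th row of $L$ is a word of $C$ that the map $x$ sends to the $r$th unit vector. The rows of $K$ are a basis of the kernel of this map, and the rows of $B$ complete a basis of $\F_2^N$. Then $z=Hy$ for a matrix $H$ with kernel $C$.

The second ingredient is a layout of the graph. We can replace $G$ by a graph $G'$ whose vertices $(\alpha,r,s)$ fill $A$ arrays of size $k\times k$, with $\alpha$ labeling the array and
\begin{equation}
Ak^2=O(n+|E|+Dk+k^2).
\label{arrays}
\end{equation}
Each edge of $G'$ is designated either a \textit{row edge}, whose ends have equal $r$, or a \textit{column edge}, whose ends have equal $s$. Its ends may lie in different arrays. The $k$ vertices with a common $(\alpha,r)$ belong to one layer. Every program on $G$ is reproduced exactly by a program on $G'$ without $Z$ measurements.\\

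\textit{Protocol and results.} -- Bob's resource is built from $2N$ stabilizer states, which we call \textit{cells}. There are $N$ source cells, responsible for the row edges, and $N$ target cells, responsible for the column edges.

Source cell $i$ starts from $Ak$ qubits $(\alpha,s)$ in the state $\ket+$. For each row edge $\{(\alpha,r,s),(\alpha',r,s')\}$ with $\eta^r_i=1$, a CZ is applied to $(\alpha,s)$ and $(\alpha',s')$. The $k$ qubits of each $\alpha$ are then encoded into a block, whose physical qubits are labeled $(\alpha,i,j)$ with $j=1,\dots,N$. We denote this encoded graph state by $\ket{S_i}$.

Target cell $j$ represents a Clifford unitary $W_j$ on the $AN$ qubits $(\alpha,i,j)$ with that value of $j$. For each $\alpha$, it first applies to the qubits $i=1,\dots,N$ the CNOT circuit $\ket y\mapsto\ket{x,u,z}$ of Eq.~(\ref{coordinates}). Then, for each column edge $\{(\alpha,r,s),(\alpha',r',s)\}$ with $\eta^s_j=1$, it applies a CZ to the qubit $x_r$ of $\alpha$ and the qubit $x_{r'}$ of $\alpha'$. The state of the cell consists of $AN$ Bell pairs, with $W_j$ applied to their second halves. We call the first halves inputs and the second halves outputs.

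Grouping the outputs over $j$ gives $x$-blocks, $u$-blocks and $z$-blocks. The unitary $W=\bigotimes_jW_j$ satisfies
\begin{equation}
\begin{split}
W\bigotimes_i\ket{S_i}\propto\sum_z\pm\,&\mathcal E\big(Z^{\ell(z)}\ket{G'}\big)\\
\otimes\,&\mathcal E\big(Z^{\ell'(z)}\ket{+\cdots+}\big)\otimes\mathcal E\ket z ,
\end{split}
\label{ideal}
\end{equation}
where the three factors belong to the three kinds of block, and $\ell,\ell'$ are known linear functions.

To see this, note that $W$ acts on the logical qubits of the sources as the same change of coordinates, followed by the CZ gates of the column edges. Let $y=c+B^Tz$ and $y'=c'+B^Tz'$, with $c,c'\in C$, collect the values of the logical qubits $(\alpha,s)$ and $(\alpha',s')$ in the $N$ sources. A row edge contributes the sign $(-1)^{\sum_i\eta^r_iy_iy'_i}$. By Eq.~(\ref{product}), its exponent is $x_rx'_r$, plus terms bilinear in $(c,z')$ and $(c',z)$, plus a function of $z$ and $z'$. These give, respectively, the edge of $G'$, the $Z$ operators and the signs in Eq.~(\ref{ideal}).

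Each triple $(\alpha,i,j)$ labels a \textit{wire} from a qubit of source $i$ to an input of target $j$. The resource $\ket R$ contains two copies of every cell. For each wire it also contains four \textit{link} qubits, one for each choice of a source copy and a target copy. A link starts in $\ket+$ and is joined by CZ gates to the two ends of its wire in those copies. The total is
\[
M=2(AN^2+2AN^2)+4AN^2=10AN^2
\]
qubits, which gives Eq.~(\ref{cost}) by Eq.~(\ref{arrays}). The circuits above contain $O(AN^3)=O(M\lambda)$ Clifford gates.

The steps of the protocol are:
\begin{itemize}
\item[1.] Bob sends $\ket R$ qubit by qubit. The links come first, then the source and input qubits, then the $z$- and $u$-blocks, and finally the $x$-blocks in the order of their layers.
\item[2.] Alice applies a uniformly random element of the stabilizer group of $\ket R$. Independently for each cell, she picks a random copy as the \textit{working} copy. The other copy is a \textit{trap}, and she tosses a fair coin to choose how to measure it:
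\begin{itemize}
\item[(a)] She measures, qubit by qubit, a uniformly random element of the cell's stabilizer group, and requires the value $+1$.
\item[(b)] She measures all its qubits in $Z$.
\end{itemize}
She measures each link between two traps of type (b) in $X$, and requires that the three outcomes on the link and its ends have product $+1$. She measures each link between two working copies, and both of its ends, in $X$. She measures all other links in $Z$.
\item[3.] She measures the working $z$-blocks in $Z$ and requires each result to lie in $C$. The map $x$ then yields the string $z$. She measures the working $u$-blocks in $X$. Each result $m$ must satisfy $m\cdot c=\ell'\cdot x(c)$ for all $c\in C$, where $\ell'$ is that block's part of $\ell'(z)$.
\item[4.] For each working $x$-block, let $a\in\Z_8^k$ be the angles that her program requests. She draws $\theta$ uniformly from $\Theta(a)$ and measures qubit $j$ at angle $\theta_j$. She requires the result $m$ to satisfy $Km=0$, and takes $o=Lm$ as the logical outcomes.
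\end{itemize}
Alice aborts if any requirement fails.

She never applies a gate physically, because a known Pauli operator only changes an angle $a$ to $\pm a$ and relabels outcomes. In the same way she removes all known Pauli byproducts, including $Z^{\ell(z)}$. The order in step 1 makes them available in time, and we omit them below.\\

\textit{Computation} -- A link measured in $Z$ drops out of the state and leaves known $Z$ operators on its ends. A link measured in $X$ measures $Z\otimes Z$ on its ends. Together with the $X$ measurements of the ends, this is a Bell measurement. Step 2 therefore teleports the working sources through $W$. For an honest Bob the traps pass, the outputs are in the state~(\ref{ideal}), and step 3 passes and leaves $\mathcal E\ket{G'}$.

We analyze step 4 in the presence of a Pauli error $X^\xi Z^\zeta$ on the block, supported in a set $J$ of at most $k$ positions. Up to a fixed normalization,
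\[
\bra{m_\theta}X^\xi Z^\zeta\mathcal E\ket x=\!\!\sum_{c:\,x(c)=x}\!\!(-1)^{\zeta\cdot c+m\cdot(c\oplus\xi)}\,\omega^{-\theta\cdot(c\oplus\xi)} .
\]
If $Km=0$, then $m\cdot c=o\cdot x$. The exponent $\theta\cdot(c\oplus\xi)$ differs from $\theta\cdot c\equiv a\cdot x$ by a function of the restrictions $\theta_J$ and $c_J$. The sign $(-1)^{\zeta\cdot c}$ depends only on $c_J$. By (ii), the words with a given $x(c)$ are the words with $x(c)=0$ shifted by a word that vanishes on $J$. The remaining sum is thus the same for every $x$, and
\begin{equation}
\bra{m_\theta}X^\xi Z^\zeta\mathcal E=(-1)^{m\cdot\xi}\,\gamma(\theta_J)\,\bra{o_a},
\label{readout}
\end{equation}
where the number $\gamma(\theta_J)$ depends only on $\theta_J$ and the error.

Each $o$ arises from equally many accepted $m$, since the rows of $L$ and $K$ are independent. By (iii), $\Theta(a)$ is a shift of $\Theta(0)$ by a vector that vanishes on $J$, so the distribution of $\theta_J$ does not depend on $a$. Hence \textit{the block passes with a probability that depends on the error alone, and when it passes it undergoes exactly the requested logical measurement.} As Eq.~(\ref{readout}) is an operator identity, this also holds when the block is entangled with others.

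The random choice of $\theta$ is what makes the passing probability independent of $a$. With a fixed choice, an $X$ error could cause aborts that depend on earlier outcomes and so distort the accepted distribution. Without errors, the sum over $c$ vanishes unless $Km=0$. An honest Bob is therefore always accepted, and the output has distribution $P$.\\

\textit{Verification} -- We now let Bob send an arbitrary state. Alice's random stabilizer removes all coherences between the joint eigenstates $\ket{R_e}$ of the stabilizer group~\cite{DAB}. The state becomes
\[
\sum_e\ket{R_e}\bra{R_e}\otimes\sigma_e ,
\]
with positive operators $\sigma_e$ on Bob's memory. These are independent of Alice's program and of her remaining random choices, so we can treat one $e$ at a time.

The state $\ket{R_e}$ is built like $\ket R$, except for \textit{faults} introduced before the links are attached. A fault is either a link prepared in $\ket-$, or a copy of a cell that a Pauli operator has made orthogonal to its intended state. A link fault touches two cells, and a cell fault touches one. Fix a maximal family of faults in which no two touch the same cell, and let $\mu$ be its size.

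Suppose first that $\mu>k/2$. A cell fault is caught if its copy is a trap of type (a) and the chosen stabilizer has value $-1$. This has probability $1/8$. A link fault is caught if both of its ends are in traps of type (b), which has probability $1/16$. Within the family these events involve different cells, so they are independent. Alice accepts with probability at most
\begin{equation}
(15/16)^{\mu}\le(15/16)^{11\lambda}\le2^{-\lambda}.
\label{traps}
\end{equation}

Suppose from now on that $\mu\le k/2$. The family touches a set $I$ of sources and a set $J$ of targets with $|I|+|J|\le k$. By maximality, every fault touches one of these cells. We show that such faults can cause an abort but cannot change the result.

Fix Alice's choices of copies and tests. The verdict of the traps is then determined, and once the $Z$ measurements on links are made the traps are decoupled from the working copies. A faulty working link flips one outcome of a Bell measurement, which amounts to a Pauli error on its wire. A Pauli operator on a target cell can be moved through $W_j$ and the Bell pairs to the wires of that cell. So step 2 produces $WQ\bigotimes_i\ket{S_i}$, with a fixed Pauli operator $Q$ acting only on wires with $i\in I$ or $j\in J$. For each $\alpha$ we describe the $X$ and $Z$ parts of $Q$ by binary matrices $\xi_\alpha$ and $\zeta_\alpha$, with row index $i$ and column index $j$. We write $\F_2^J$ for the vectors supported in $J$.

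Consider the $X$ part first. It shifts the results of the $z$-blocks by the rows of $H\xi_\alpha$. The unshifted results lie in $C$, so Alice aborts with certainty unless all these rows lie in $C$. Assume that they do, and work modulo $C+\F_2^J$. The rows of $H\xi_\alpha$ then vanish, and so do the rows of $\xi_\alpha$ with $i\notin I$. By (i), the columns of $H$ indexed by $I$ are linearly independent. Hence the rows of $\xi_\alpha$ with $i\in I$ vanish too. Each of them is a word $c\in C$ plus a vector supported in $J$.

On a block of source $i$, the operator $X^c$ is a product of logical $X$ operators. Since $\ket{S_i}$ is an encoded graph state, it acts like a product of logical $Z$ operators of the same source, up to a sign. These in turn are products of physical $Z$ operators. Without changing the state we can therefore write
\[
Q=Q_J\,Z^\zeta ,
\]
where $Q_J$ acts only on wires with $j\in J$, and the new matrices $\zeta_\alpha$ have nonzero rows only for $i\in I$. The shifts of the $z$-blocks are now supported in $J$. They still lie in $C$, so they are zero by (i). Alice thus reads the correct $z$ in Eq.~(\ref{ideal}).

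Next consider the $Z$ part. Under $W$, the factor $Q_J$ becomes a Pauli operator on the positions $J$ of the blocks. By Eq.~(\ref{coordinates}), $Z^\zeta$ puts $Z$ errors given by the rows of $L\zeta_\alpha$ on the $x$-blocks, and by the rows of $K\zeta_\alpha$ on the $u$-blocks. A $u$-block passes exactly when its result is shifted by an element of the dual code $C^\perp$. The verdict is again determined, and if Alice continues then
\begin{equation}
\text{every row of }K\zeta_\alpha\text{ lies in }C^\perp+\F_2^J .
\label{rows}
\end{equation}

Apply (ii) to the set $I$. Each row of $L$ can be made to vanish on $I$ by adding rows of $K$, and the resulting vector annihilates $\zeta_\alpha$. So each row of $L\zeta_\alpha$ is a sum of rows of $K\zeta_\alpha$, and it lies in $C^\perp+\F_2^J$ by Eq.~(\ref{rows}). A $Z$ error in $C^\perp$ acts trivially on encoded states. We conclude that the $x$-blocks hold $\mathcal E\ket{G'}$, up to a fixed Pauli error on the positions $J$ of each block.

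Equation~(\ref{readout}) now applies to every block in turn. After averaging over her choices, Alice outputs $o$ with probability $\pi_eP(o)$ and aborts otherwise, where $\pi_e$ does not depend on the program. For the $e$ with $\mu>k/2$ define $\pi_e=0$, and set
\[
\sigma_{\rm acc}=\sum_e\pi_e\sigma_e,\qquad\sigma_{\rm rej}=\sum_e(1-\pi_e)\sigma_e .
\]
Only the terms with $\mu>k/2$ contribute to the left side of Eq.~(\ref{security}). By Eq.~(\ref{traps}) each contributes at most $2^{-\lambda}\,\mathrm{tr}\,\sigma_e$. Since $\sum_e\mathrm{tr}\,\sigma_e=1$, the proof is complete.\\

\textit{Discussion.} -- Take a brickwork or cluster state of width $w$ and length $D\ge w$, measured column by column. With $\lambda=w$, Eq.~(\ref{cost}) gives $M=O(n)$. Alice then obtains error $2^{-w}$ from a constant multiple of the qubits that she would measure with no verification at all. For the same budget, the earlier bounds in Table~\ref{compare} give a constant error. For the same error, they require at least of order $w$ times more qubits. Her apparatus is still a single-qubit analyzer, as in Ref.~\cite{Greganti}.

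The improvement is asymptotic. We have not optimized the code, and our bound $N/k<2.5\times10^4$ enters $M$ squared, so the protocol is not a proposal for present photonic sources. The saving is in communication and in Alice's measurements. Bob uses $O(M\lambda)$ gates and a memory of $O(M)$ qubits. We do not claim that the terms $D\lambda$ and $\lambda^2$ are optimal.

The protocol also detects errors without correcting them. If Bob's state has fidelity $F$ with $\ket R$, the proof shows that Alice accepts with probability at least $F$, and that her accepted output is within total variation distance $2^{-\lambda}/F$ of $P$. Tolerating a constant rate of noise or loss per qubit at constant overhead remains open.

\begin{thebibliography}{99}
\bibitem{BFK} A. Broadbent, J. Fitzsimons, and E. Kashefi, in \emph{Proc. FOCS} (2009), p.~517.
\bibitem{MF} T. Morimae and K. Fujii, Phys. Rev. A \textbf{87}, 050301 (2013).
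\bibitem{RB} R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. \textbf{86}, 5188 (2001).
\bibitem{Greganti} C. Greganti, M.-C. Roehsner, S. Barz, T. Morimae, and P. Walther, New J. Phys. \textbf{18}, 013020 (2016).
\bibitem{vanDam} J. van Dam, J. Grimbergen, and S. D. C. Wehner, arXiv:2607.05650 (2026).
\bibitem{HM} M. Hayashi and T. Morimae, Phys. Rev. Lett. \textbf{115}, 220502 (2015).
\bibitem{MK} D. Markham and A. Krause, Cryptography \textbf{4}, 3 (2020).
\bibitem{ZH} H. Zhu and M. Hayashi, Phys. Rev. Lett. \textbf{123}, 260504 (2019).
\bibitem{LZH} Z. Li, H. Zhu, and M. Hayashi, npj Quantum Inf. \textbf{9}, 115 (2023).
\bibitem{LWLZ} C. Li, Y. Wu, Z. Li, and H. Zhu, arXiv:2612.17315 (2026).
\bibitem{Wiesner} F. Wiesner, Z. Chaoui, D. Kessler, A. Pappa, and M. Karvonen, arXiv:2411.04767 (2024); F. Wiesner and A. Pappa, arXiv:2603.09368 (2026).
\bibitem{Leichtle} D. Leichtle, L. Music, E. Kashefi, and H. Ollivier, PRX Quantum \textbf{2}, 040302 (2021).
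\bibitem{FK} J. F. Fitzsimons and E. Kashefi, Phys. Rev. A \textbf{96}, 012303 (2017).
\bibitem{Morimae} T. Morimae, Phys. Rev. A \textbf{89}, 060302 (2014).
\bibitem{KDK} T. Kapourniotis, V. Dunjko, and E. Kashefi, arXiv:1506.06943 (2015).
\bibitem{KW} E. Kashefi and P. Wallden, J. Phys. A \textbf{50}, 145306 (2017).
\bibitem{FY} M. Franklin and M. Yung, in \emph{Proc. STOC} (1992), p.~699.
\bibitem{IPS} Y. Ishai, M. Prabhakaran, and A. Sahai, in \emph{Proc. CRYPTO} (2008), p.~572.
\bibitem{CGS} C. Cr\'epeau, D. Gottesman, and A. Smith, in \emph{Proc. STOC} (2002), p.~643.
\bibitem{GPS} V. Goyal, A. Polychroniadou, and Y. Song, in \emph{Proc. CRYPTO} (2022).
\bibitem{SanJose} R. San-Jos\'e, arXiv:2609.08203 (2026).
\bibitem{LWC} T. Lin, B. Wu, and B. Cheng, arXiv:2609.35129 (2026); B. Wu, T. Lin, and B. Cheng, arXiv:2611.04964 (2026).
\bibitem{Meiburg} A. Meiburg, arXiv:2609.38996 (2026).
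\bibitem{DFPR} V. Dunjko, J. F. Fitzsimons, C. Portmann, and R. Renner, in \emph{Proc. ASIACRYPT} (2014), p.~406.
\bibitem{DAB} W. D\"ur, H. Aschauer, and H. J. Briegel, Phys. Rev. Lett. \textbf{91}, 107903 (2003).
\bibitem{Walker} J. L. Walker, J. Pure Appl. Algebra \textbf{144}, 91 (1999).
\bibitem{CRX} R. Cramer, M. Rambaud, and C. Xing, in \emph{Proc. CRYPTO} (2021); IACR ePrint 2019/832.
\bibitem{GS} A. Garcia and H. Stichtenoth, J. Number Theory \textbf{61}, 248 (1996).
\bibitem{Shum} K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, and V. Deolalikar, IEEE Trans. Inf. Theory \textbf{47}, 2225 (2001).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplementary Information}
\end{center}

\section{Analysis of the Code}

Good codes with addressable transversal $T$ gates are due to Refs.~\cite{SanJose,LWC,Meiburg}, and we claim no priority for their existence. We need the particular properties (i)--(iii), including solutions that avoid any given $k$ positions. We derive them here from algebraic-geometric codes over Galois rings~\cite{Walker,CRX}.

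Let $\Lambda=\Z_8[t]/(p(t))$, where $p$ is monic of degree 8 and irreducible modulo 2. This is a local ring with $\Z_8$-basis $1,t,\dots,t^7$ and residue field $\Lambda/2\Lambda=\F_{256}$. Besides the Riemann--Roch theorem, we use two published results.
\begin{itemize}
\item[1.] For each $h\ge1$ there is a smooth projective curve over $\F_{256}$ of genus $g<16^h$, with a rational point $P_\infty$ and $15\cdot16^h$ further rational points~\cite{GS}. Let $\mathcal L(d)$ be the space of functions whose only pole is at $P_\infty$, of order at most $d$. A generator matrix for the evaluations of $\mathcal L(d)$ at the further points can be computed in polynomial time~\cite{Shum}.
\item[2.] Such a curve lifts to a smooth projective curve over $\Lambda$, and its rational points lift with it. For $d>2g-2$ the corresponding module $\tilde{\mathcal L}(d)$ is free over $\Lambda$, and $\tilde{\mathcal L}(d)/2\tilde{\mathcal L}(d)=\mathcal L(d)$. Products satisfy $\tilde{\mathcal L}(d)\tilde{\mathcal L}(d')\subset\tilde{\mathcal L}(d+d')$. Evaluation at a lifted point other than $P_\infty$ is $\Lambda$-linear, respects products, and commutes with reduction modulo 2~\cite{Walker,CRX}.
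\end{itemize}

Take the least $h$ with $16^h\ge2k$, so that $g<32k$. Put
\[
\Delta=2g-1+2k,\qquad \nu=4\Delta+k+1=8g+9k-3 .
\]
Since $k+\nu<8g+10k\le13\cdot16^h$, we can choose distinct points $O_1,\dots,O_k,P_1,\dots,P_\nu$ among the further points.

Consider the functions $f\in\mathcal L(\Delta)$ with $f(O_r)\in\F_2$ for all $r$. Write each value $f(P_l)$ as eight bits in the basis $1,t,\dots,t^7$, and list the $8+28+56=92$ parities of one, two or three of these bits. Concatenating the lists gives a word $c$. These words form the binary linear code $C$, of length $N=92\nu<2.5\times10^4\,k$. We set $x_r(c)=f(O_r)$.

Let $|J|\le k$, and call $P_l$ \textit{marked} if its list meets $J$. There are at most $k$ marked points, and hence more than $4\Delta$ unmarked ones.

If $c$ is supported in $J$, then $f$ vanishes at all unmarked points. A nonzero element of $\mathcal L(\Delta)$ has at most $\Delta$ zeros, so $f=0$. This proves (i). It also shows that $c$ determines $f$, so the map $x$ is well defined.

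Since $\Delta-2k>2g-2$, Riemann--Roch lets us prescribe the values of $f\in\mathcal L(\Delta)$ at any $2k$ or fewer of the chosen points. Prescribing $x_r$ at $O_r$ and zero at the marked points proves (ii).

For (iii), evaluate $\tilde{\mathcal L}(4\Delta)$ at the lifts of the unmarked points. This map between free modules is injective modulo 2, because there are more than $4\Delta$ such points. Its matrix therefore has a maximal minor that is a unit of $\Lambda$, and the map has a left inverse. Every linear functional on $\tilde{\mathcal L}(4\Delta)$ is thus a combination of these evaluations. Given $a\in\Z_8^k$, we obtain coefficients $\kappa_l\in\Lambda$ with
\begin{equation}
\sum_ra_r\,\tilde f(O_r)^4=\sum_{l\ \rm unmarked}\kappa_l\,\tilde f(P_l)^4\qquad\text{for all }\tilde f\in\tilde{\mathcal L}(\Delta),
\label{fourth}
\end{equation}
where we use the same names for points and their lifts.

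Let $\tilde f$ be a lift of the function $f$ that defines $c$. In $\Lambda$ we have $(y+2y')^4=y^4$, so a fourth power depends only on the residue modulo 2. Hence $\tilde f(O_r)^4=x_r(c)$ and $\tilde f(P_l)^4=(\sum_{q=0}^7b_qt^q)^4$, where $b_q\in\{0,1\}$ are the bits of $f(P_l)$.

Expand the last expression using $b_q^2=b_q$. The multinomial coefficients of terms with two distinct bits are 4 and 6. Those of terms with three are 12, and those of terms with four are $24\equiv0$. So $\tilde f(P_l)^4$ is a $\Lambda$-linear combination, with fixed coefficients, of terms $b$, $2bb'$ and $4bb'b''$. Over the integers,
\begin{align*}
2bb'&=b+b'-(b\oplus b'),\\
4bb'b''&=b+b'+b''-(b\oplus b')-(b\oplus b'')-(b'\oplus b'')+(b\oplus b'\oplus b'').
\end{align*}
The right side of Eq.~(\ref{fourth}) is therefore a $\Lambda$-linear combination of bits of $c$ outside $J$, with coefficients independent of $c$. Taking the component along $1$ in the basis $1,t,\dots,t^7$ gives Eq.~(\ref{phase}) with $\theta_J=0$. This proves (iii).

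Neither party has to compute the lift. Write $c$ in a basis of $C$, so that every bit of $c$ and of $x(c)$ is a parity of the coefficients. A parity of bits $b_q$ equals
\[
\sum_{T\ne\emptyset}(-2)^{|T|-1}\prod_{q\in T}b_q ,
\]
which has degree at most three modulo 8. Comparing the coefficients of these multilinear polynomials turns Eq.~(\ref{phase}) into $O(N^3)$ linear equations for $\theta$ over $\Z_8$. Their Smith normal form lets Alice sample $\Theta(a)$ uniformly in polynomial time.

\section{Analysis of the Graph Layout}

We obtain $G'$ from $G$ in three steps. Write $x_v$ for the computational-basis value of a vertex $v$. Measuring $v$ at angle $a$ with outcome $m$ multiplies the amplitudes by $(-1)^{mx_v}\omega^{-ax_v}$ and sums over $x_v$.

First we remove the $Z$ measurements. Attach a leaf to every vertex $v$, in the same layer as $v$. An $X$ measurement of the leaf returns $x_v$ and so measures $v$ in $Z$. The qubit $v$ is then measured at angle 0 and this outcome is discarded. A measurement of the leaf at angle 2 with outcome $m$ instead contributes the factor
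\[
1-i(-1)^{x_v+m}\propto i^{x_v}(-1)^{mx_v}.
\]
If $v$ is measured at angle $a+2$ with outcome $m'$, the net effect is a measurement at angle $a$ with outcome $m\oplus m'$. Neither procedure needs adaptivity within a layer. The graph now has $2n$ vertices and $n+|E|$ edges.

Second we reduce the degree to three. To each vertex $v$ of degree $d$ attach a path $v,b_1,v_1,\dots,b_d,v_d$, and move the end of the $l$th edge at $v$ to $v_l$. The new vertices form a layer 0 and are measured in $X$. The sums over the values of the $b_l$ force each $x_{v_l}$ to equal $x_v$ plus a known bit. The previous graph state is thus restored, up to known $Z$ operators. The graph now has $6n+4|E|$ vertices.

Third we place the vertices in arrays. Divide each layer into groups of at most $k$ vertices, using as few groups as possible. Their total number is
\[
\beta\le(6n+4|E|)/k+D+1 .
\]
Give each group its own pair $(\alpha,r)$ in the first $\lceil\beta/k\rceil$ arrays, and give its members distinct values of $s$. An edge whose ends have equal $s$ is a column edge.

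Every other edge $vw$ is replaced by a path $v,v',w',w$, with $v'$ and $w'$ in layer 0. Measuring these two vertices in $X$, with outcomes $m$ and $m'$, contributes
\[
\sum_{y,y'}(-1)^{x_vy+yy'+y'x_w+my+m'y'}=2(-1)^{(x_v+m)(x_w+m')},
\]
which restores the edge up to known $Z$ operators.

The new vertices go into $A'=\lfloor6\beta/k\rfloor+1$ further arrays. If $v$ and $w$ lie in columns $s\ne s'$, we put $v'$ and $w'$ at free places $(\alpha,r,s)$ and $(\alpha',r,s')$ with a common $r$. Then $vv'$ and $w'w$ are column edges, and $v'w'$ is a row edge.

Such places always exist. At most $\beta$ vertices from the groups lie in any column $s$, and each has degree at most three. So at most $3\beta$ places with that $s$ are ever used in the further arrays. The number of $r$ for which all $A'$ places $(\alpha,r,s)$ are occupied is then at most $3\beta/A'<k/2$. The same holds for $s'$, so some $r$ is available for both.

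Unused places are filled with isolated vertices, which are measured at angle 0 with their block and ignored. Blocks that contain no group belong to layer 0. The number of arrays is $A\le7\beta/k+2$, and so
\[
Ak^2\le7(6n+4|E|)+7(D+1)k+2k^2 ,
\]
which is Eq.~(\ref{arrays}).

\end{document}
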